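\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Converses to the inflection theorems]{Converses to the inflection theorems of Arnold and M\"obius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Riemannian metrics for which two classical theorems on inflection points are valid. Arnold's tennis ball theorem holds on a $2$-sphere only if the sphere is round, and the three inflection theorem of M\"obius holds on a complete nonorientable surface only if that surface is a round projective plane. We also show that a $2$-sphere is Zoll precisely when each of its sweepouts by simple closed curves contains a curve with at least four inflection points. In positive curvature, Zoll spheres are the ones which satisfy the tennis ball theorem for curves bisecting the total curvature.
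\end{abstract}

\maketitle

\section{Introduction}
An \emph{inflection point} of a curve in a Riemannian surface $M$ is a zero of its geodesic curvature. This paper is about the extent to which lower bounds for the number of these points determine the metric of $M$. The best known such bound is Arnold's tennis ball theorem \cite{arnold}: a simple closed curve which bisects the area of a round sphere has at least four inflection points. For its close relative, the four vertex theorem, Jackson \cite{jackson} showed in 1945 that constant curvature is necessary. His obstruction comes from small circles, and so it says nothing about curves which are required to be large. As far as we know, the corresponding problem for inflection points has remained open. Our first result settles it:

\begin{thm}\label{thm:1}
Every Riemannian $2$-sphere of nonconstant curvature contains a simple closed curve which bisects the area and has at most two inflection points.
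\end{thm}

So the tennis ball theorem characterizes the round spheres. Here, and throughout, metrics and curves are $\C^\infty$ and surfaces are connected. A much older bound is due to M\"obius \cite{mobius}, who found that a noncontractible simple closed curve in the round projective plane has at least three inflection points. Such a curve is one-sided, and a one-sided curve in any surface has at least one inflection point, since its curvature returns with the opposite sign. On no other complete surface can this trivial bound be improved, even within a single isotopy class:

\begin{thm}\label{thm:2}
Let $M$ be a complete Riemannian surface other than a projective plane of constant curvature. Then every one-sided simple closed curve in $M$ is isotopic to a curve with exactly one inflection point.
\end{thm}

Other forms of the tennis ball theorem do survive in variable curvature. A Riemannian $2$-sphere is \emph{Zoll} if all of its geodesics are simple closed curves of the same length. These metrics form an infinite dimensional family \cite{zoll,guillemin}. By a \emph{sweepout} of a sphere we mean a family of curves $\partial D_t$, $0<t<1$, where $D_t$ are smooth closed disks which vary continuously in the $\C^\infty$ topology, $D_t$ shrinks to a point as $t\to0$, and its complement shrinks to a point as $t\to1$. The disks need not be nested.

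\begin{thm}\label{thm:3}
A Riemannian $2$-sphere is Zoll if and only if each of its sweepouts contains a curve with at least four inflection points.
\end{thm}

On a round sphere, bisecting the area is the same as bisecting the total Gauss curvature. The second condition leads to a larger class of metrics, and thus to an extension of Arnold's theorem:

\begin{thm}\label{thm:4}
A positively curved $2$-sphere is Zoll if and only if every simple closed curve which bisects its total curvature has at least four inflection points.
\end{thm}

The proofs occupy the next three sections. They begin with a dichotomy: either a simple closed geodesic can be perturbed to curves with very few inflection points, or all geodesics near it are closed. On a sphere which is not Zoll we join these perturbations, by trajectories of the curve shortening flow, into an entire sweepout (Proposition \ref{prop:sweep}). No nondegeneracy of the geodesics is assumed. To finish the first two theorems we show that a Zoll sphere whose geodesics all bisect the area is round (Proposition \ref{prop:round}), which generalizes Green's theorem \cite{green} on the projective plane. The last two theorems also use a nonlinear version of the Sturm--Hurwitz theorem for Zoll spheres.

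On the round sphere the theorems of Arnold and M\"obius both follow from a result of Segre \cite{segre,weiner}. Angenent \cite{angenent:inflection} proved the tennis ball theorem by curve shortening and Sturm theory, and we adapt his method in Section \ref{sec:34}. For other proofs, singular curves and polygons see \cite{martinez,ghomi:tangent,gentil}, and for a survey see \cite{ot}. All of these results concern constant curvature. In variable curvature the closest work is that of Jackson \cite{jackson} and Ghomi \cite{ghomi:vertices} on vertices. The latter classified the complete surfaces with the four vertex property by perturbing closed geodesics and horocycles of space forms along sine waves. Zoll surfaces are treated in \cite{besse,lebrun}, and are characterized by their simple length spectrum in \cite{ms}.

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

Let $\gamma$ be a simple closed geodesic of length $\ell$ in a surface $M$ with Gauss curvature $K$. Parametrize $\gamma$ by arclength $s\in\R$, and let $\nu(s)$ be a continuous unit normal. Then $\nu(s+\ell)=\pm\nu(s)$, according as $\gamma$ is two-sided or one-sided. Let $\F^r$ be the space of $\C^r$ functions with $u(s+\ell)=\pm u(s)$, for the same sign. For small $u\in\F^4$,
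$$
\gamma_u(s):=\exp_{\gamma(s)}\big(u(s)\nu(s)\big)
$$
is a simple closed curve. Its geodesic curvature $k(u)\in\F^2$, taken with respect to the normal close to $\nu$, depends smoothly on $u$. The derivative of $k$ at $0$ is the Jacobi operator
$$
Lu:=u''+(K\circ\gamma)\,u .
$$
We have $\dim\ker L\le2$ and $\im L=(\ker L)^\perp$. When $\gamma$ is two-sided, the largest eigenvalue $\lambda$ of $L$ is simple, and we let $\phi$ be its positive eigenfunction with $\int\phi^2=1$. In particular $\lambda>0$ whenever $\dim\ker L=2$.

We call $\gamma$ \emph{locally Zoll} if every geodesic with initial unit vector close to $\gamma'(0)$ is simple and closed of length $\ell$. In that case $\dim\ker L=2$. Let $\Z$ be the set of $\C^2$ functions on a circle with at most two zeros, counted with multiplicity. Thus a member of $\Z$ has no zeros, or two simple zeros, or a single zero which is a nondegenerate critical point. Note that $\Z$ is $\C^2$-open.

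\begin{lem}\label{lem:perturb}
Suppose that $\gamma$ is not locally Zoll.
\begin{enumerate}
\item[(i)] If $\gamma$ is one-sided, then $\gamma_u$ has exactly one inflection point for some arbitrarily small smooth functions $u$.
\item[(ii)] If $\gamma$ is two-sided and $\lambda>0$, then, for small $\epsilon>0$, the functions $\epsilon\phi$ and $-\epsilon\phi$ are joined by a path of small smooth functions $u$ with $k(u)\in\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
We use a Lyapunov--Schmidt reduction. In case (i) let $P$ be spanned by $e_1:=\cos(\pi s/\ell)$ and $e_2:=\sin(\pi s/\ell)$. Every nonzero element of $P$ has exactly one zero in $[0,\ell)$, and this zero is simple. In case (ii) let $P$ be spanned by $\phi$, $e_1:=\phi\cos(2\pi s/\ell)$ and $e_2:=\phi\sin(2\pi s/\ell)$. Then $P-\{0\}\subset\Z$. Both properties persist when $e_1$, $e_2$ are slightly perturbed.

Let $J_i$, $1\le i\le m$, be an orthonormal basis of $\ker L$, and replace $e_i$ by $e_i+\delta J_i$ for $i\le m$. This adds $\delta$ times the identity to the $m\times m$ matrix $(\int e_iJ_j)$, and so makes it invertible for small $\delta\neq0$. Now the span $P_0\subset P$ of $e_1,\dots,e_m$ is a complement of $\im L$. By the implicit function theorem,
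$$
X:=k^{-1}(P)\quad\text{and}\quad Y:=k^{-1}(P_0)\subset X
$$
are manifolds near $0$, with $\dim X=\dim P$, $T_0X=L^{-1}(P)$ and $T_0Y=\ker L$. The elements of $X$ solve smooth ordinary differential equations. So they are smooth, and the $\C^4$ and $\C^\infty$ topologies agree on $X$.

The closed geodesics near $\gamma$ form the closed subset $G:=k^{-1}(0)$ of $Y$. Suppose that $m=2$ and $G$ is a neighborhood of $0$ in $Y$. Since $u\mapsto(u(0),u'(0))$ is then a local diffeomorphism on $Y$, every geodesic which starts close to $\gamma$ is one of the curves $\gamma_u$, $u\in Y$. These have equal lengths by the first variation formula. So $\gamma$ is locally Zoll, contrary to our assumption. Hence either $m\le1$, or $Y-G$ accumulates at $0$.

In case (i) it follows that $X-G$ accumulates at $0$, and any of its elements will do. In case (ii) let $B\subset X$ be a three dimensional coordinate ball about $0$ in which $Y$ is linear. Then the open set $B-G$ is connected, and $k(B-G)\subset\Z$. Since $L\phi=\lambda\phi\in P$, there is a curve $u_\epsilon=\epsilon\phi+O(\epsilon^2)$ in $B$. Along the segment from $\epsilon\phi$ to $u_\epsilon$ we have $k=\epsilon\lambda\phi+O(\epsilon^2)$, which has no zeros for small $\epsilon\ne0$. It remains to join $u_\epsilon$ to $u_{-\epsilon}$ in $B-G$.
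\end{proof}

\begin{note}\label{note:limit}
A limit of simple closed geodesics of bounded length has no transversal self-intersections, and so it covers a simple closed geodesic. A simple closed curve which is $\C^1$-close to a multiple cover of a simple closed curve must bound a M\"obius band. Hence the limit is itself simple if $M$ is a sphere, or if the given geodesics are one-sided.
\end{note}

For the rest of this section $M$ is a sphere, and a \emph{disk} is a smooth closed disk $D\subset M$. The curvature $k$ of $\partial D$ and the normal $\nu$ always refer to the inward direction. We call $D$ \emph{convex} if $k>0$, \emph{concave} if $k<0$, and a \emph{hemisphere} if $k\equiv0$. For a hemisphere $D$ with boundary $\gamma$, we let $D_u$ be the nearby disk bounded by $\gamma_u$. The \emph{flow} of a disk is obtained by moving its boundary with velocity $k\nu$. We need the following facts about it.

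\begin{lem}[\cite{grayson,angenent:zero}]\label{lem:flow}
Under the flow, $\partial D$ remains simple. Either it shrinks to a point in finite time, or it exists for all time and $k\to0$ with all derivatives. Disjoint curves remain disjoint. Further
\begin{equation}\label{eq:kt}
k_t=k_{ss}+(K+k^2)k .
\end{equation}
Consequently convexity and concavity are preserved, the number of sign changes of $k$ does not increase, and $k$ never vanishes identically unless it does so initially.\qed
\end{lem}

If $D$, or its complement, shrinks to a point, we say that the \emph{limit} of $D$ is $\emptyset$, or $M$, respectively. Otherwise every sequence of times tending to infinity has a subsequence along which the flow converges smoothly to a hemisphere, and we call these hemispheres the limits of $D$. A convex or concave disk moves monotonically, so it has only one limit. Any disk in a sufficiently small ball shrinks to a point. Hence having the limit $\emptyset$ is an open condition on $D$, and so is having the limit $M$.

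\subsection{The Zoll case}\label{subsec:zoll}
Suppose that $M$ is Zoll, with geodesics of length $\ell$. By a theorem of Weinstein \cite{weinstein}, the area of $M$ is
\begin{equation}\label{eq:area}
A=\ell^2/\pi .
\end{equation}
We recall a well-known consequence. Distinct geodesics meet transversally, and pairs of distinct geodesics form a connected space. So the number $N$ of their intersections is constant. Letting one geodesic approach the other, we see that $N$ is also the number of zeros, per period, of any nontrivial Jacobi field. Crofton's formula gives $2\pi AN=4\ell^2$, and thus $N=2$.

Along a geodesic $\gamma$, choose a basis $J_1$, $J_2$ of $\ker L$ with Wronskian $1$, and write
$$
(J_1,J_2)=\rho\,(\cos\theta,\sin\theta),\qquad \rho>0 .
$$
Then $ds=\rho^2d\theta$ and $L\rho=\rho^{-3}$. Since $N=2$, the angle $\theta$ increases by $2\pi$ in one period. Differentiating twice, we find that
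\begin{equation}\label{eq:liouville}
h_{\theta\theta}+h=\rho^3Lw,\qquad\text{where } h=w/\rho,
\end{equation}
for any function $w$ on $\gamma$. The next fact is an analytic form of the Blaschke--Santal\'o inequality, which does not require convexity. It is the case $F=h^{-3}$ of the cited theorem.

\begin{lem}[{\cite[Thm. 1]{chlyz}}]\label{lem:santalo}
Let $h$ be a smooth positive $2\pi$-periodic function with $\int_0^{2\pi}h^{-3}e^{i\theta}\,d\theta=0$. Then
$$
\int_0^{2\pi}h^{-2}\,d\theta\,\int_0^{2\pi}\big(h^2-h_\theta^2\big)\,d\theta\le4\pi^2 ,
$$
with equality only if $h$ is the support function of an ellipse centered at the origin.\qed
\end{lem}

The link between such inequalities and second order linear equations goes back to \cite{petty,guggenheimer}. We combine it with an integration over the unit tangent bundle, as in \cite{green}.

\begin{prop}\label{prop:round}
If every geodesic of a Zoll sphere bisects the area, then the sphere has constant curvature.
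\end{prop}
\begin{proof}
Each Jacobi field $J$ along a geodesic $\gamma$ is the velocity of a variation through closed geodesics. These enclose equal areas, so $\int_\gamma J\,ds=0$. Thus $h:=1/\rho$ satisfies the hypothesis of Lemma \ref{lem:santalo}. Setting $w=1$ in \eqref{eq:liouville} gives $K=h^3(h_{\theta\theta}+h)$ along $\gamma$. Hence
$$
\ell=\int_0^{2\pi}h^{-2}\,d\theta,\qquad
\int_\gamma K\,ds=\int_0^{2\pi}\big(h^2-h_\theta^2\big)\,d\theta .
$$
So the mean of $K$ along each geodesic is at most $4\pi^2/\ell^2$. On the other hand the geodesic flow preserves the Liouville measure. Therefore the average of these means over the unit tangent bundle is the mean of $K$ over $M$. By the Gauss--Bonnet theorem and \eqref{eq:area}, this is $4\pi/A=4\pi^2/\ell^2$. Consequently equality holds in Lemma \ref{lem:santalo} for every geodesic. For a centered ellipse $h^3(h_{\theta\theta}+h)$ is constant. Thus $K\equiv4\pi^2/\ell^2$.
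\end{proof}

Now if $M$ is Zoll but not round, then some hemisphere $D$ has area greater than $A/2$. Since $\lambda>0$, the disk $D_{\epsilon\phi}$ is convex for small $\epsilon>0$, and its area still exceeds $A/2$. Its flow stays in the interior of $D$, which contains no closed geodesic because $N=2$. So it shrinks to a point through convex disks, one of which has area $A/2$. This proves Theorem \ref{thm:1} for Zoll spheres.

\subsection{The non-Zoll case}
The area enclosed by the curves of a sweepout takes every value between $0$ and the area of $M$. So the rest of Theorem \ref{thm:1} follows from:

\begin{prop}\label{prop:sweep}
A Riemannian $2$-sphere which is not Zoll has a sweepout in which every curve has at most two inflection points.
\end{prop}

Assume from now until the end of this section that $M$ is not Zoll. Let $\T$ be the set of disks with $k\in\Z$. It is open in the $\C^\infty$ topology, and so its components are open and path connected. Hemispheres do not belong to $\T$, and our first task is to assign a component of $\T$ to each of them.

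Call a smooth function $v$ on the boundary of a hemisphere $D$ \emph{admissible} if $Lv\in\Z$. Since $k(\epsilon v)=\epsilon Lv+O(\epsilon^2)$ in $\C^2$, the disks $D_{\epsilon v}$ then lie in a single component of $\T$ for all small $\epsilon>0$. We denote this component by $[D,v]$. The error term is locally uniform in the hemisphere $D$ and in $v$. Hence $[D,v]$ is a locally constant function of the pair $(D,v)$.

\begin{lem}\label{lem:unstable}
If $D$ is a hemisphere with $\lambda>0$, then $[D,\phi]=[D,-\phi]$.
\end{lem}
\begin{proof}
Call a hemisphere \emph{exceptional} if $\lambda>0$ and $[D,\phi]\ne[D,-\phi]$. Since $\lambda$ and $\phi$ depend continuously on $D$, the exceptional hemispheres form an open and closed subset of the open set of hemispheres with $\lambda>0$. Suppose that one exists, with perimeter $\ell$. Let $U$ be the set of unit vectors whose geodesic is simple and closed of length $\ell$, and has an exceptional hemisphere on its left. By Lemma \ref{lem:perturb}(ii) all these geodesics are locally Zoll. So $U$ is open. A limit of such geodesics is simple by Note \ref{note:limit}. It also has $\dim\ker L=2$, and therefore $\lambda>0$. So $U$ is closed. Thus $U$ is the whole unit tangent bundle, and $M$ is Zoll, which is a contradiction.
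\end{proof}

\begin{lem}\label{lem:stable}
Let $D$ be a hemisphere for which the second largest eigenvalue of $L$ is negative. Then admissible functions $v$ exist, and $[D,v]$ does not depend on $v$.
\end{lem}
\begin{proof}
Here $\ker L\subset\R\phi$, so $\im L$ is either $\phi^\perp$ or the whole space. It suffices to show that the smooth functions in $\Z\cap\im L$ form a nonempty path connected set. Let $a$, $b$ be distinct points of $\partial D$. The members of that set which are positive on the arc from $a$ to $b$, and negative on the arc from $b$ to $a$, form a convex set. This convex set has an element which depends continuously on $(a,b)$. Indeed, let $f$ be the normalized trigonometric polynomial of degree one with these signs, and take $fe^{tf}$, where $t$ is the unique number with $\int\phi fe^{tf}=0$. Since the pairs $(a,b)$ form a connected space, all members which change sign can be joined to each other.

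A member which does not change sign can occur only if $L$ is onto. It is joined by a segment to $1$ or $-1$, and then by the path $\pm1+t\sin(2\pi s/\ell)$, $0\le t\le 2$, to one which changes sign.
\end{proof}

Every hemisphere $D$ satisfies the hypothesis of at least one of the last two lemmas. Let $c(D)$ be the component of $\T$ which that lemma provides. If both lemmas apply they give the same component, since $\phi$ is then admissible. Both hypotheses are open conditions, and therefore
\begin{equation}\label{eq:c}
c \text{ is locally constant on the set of hemispheres.}
\end{equation}
The next two lemmas relate $c$ to convex and concave disks.

\begin{lem}\label{lem:approach}
Let $D$ be a hemisphere with $\lambda\le0$. Suppose that $u_n\to0$ smoothly, and $k(u_n)/\mu_n\to\phi$ in $\C^2$ for some constants $\mu_n\ne0$. Then $D_{u_n}\in c(D)$ for large $n$.
\end{lem}
\begin{proof}
Let $e:=\sin(2\pi(s-s_0)/\ell)$, where $s_0$ is chosen so that $\int\phi^2e=0$. Then $Lv=\phi e$ has a solution $v$, which is admissible. We have
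$$
k(u_n+\epsilon v)=\phi\,(\mu_n+\epsilon e)+o\big(|\mu_n|+\epsilon\big)
$$
in $\C^2$, as $n\to\infty$ and $\epsilon\to0^+$. The functions $\phi\,(a+be)$ with $|a|+|b|=1$ form a compact subset of the open cone $\Z$. So there is an arbitrarily small $\epsilon_0>0$ such that $D_{u_n+\epsilon v}\in\T$ for all $0\le\epsilon\le\epsilon_0$ and large $n$. Finally $D_{u_n+\epsilon_0v}$ converges to $D_{\epsilon_0v}$, which lies in the open set $c(D)$.
\end{proof}

\begin{lem}\label{lem:neighbors}
Let $D$ be a hemisphere.
\begin{enumerate}
\item[(i)] There are arbitrarily small functions $u>0$, and also $u<0$, such that $D_u$ is either a hemisphere, or a convex or concave disk in $c(D)$.
\item[(ii)] Every convex or concave disk whose limit is $D$ belongs to $c(D)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $\lambda>0$, take $u=\pm\epsilon\phi$ and use Lemma \ref{lem:unstable}. If $\lambda\le0$, then the linear map $(u,\mu)\mapsto(Lu-\mu\phi,\int u\phi)$ is invertible. So for small $\tau$ the equations
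$$
k(u)=\mu\phi,\qquad \int u\phi=\tau
$$
have a smooth solution $u=\tau\phi+O(\tau^2)$, $\mu=\mu(\tau)$. If $\mu(\tau)=0$ then $D_u$ is a hemisphere. Otherwise $D_u$ is convex or concave, and it lies in $c(D)$ for small $\tau$ by Lemma \ref{lem:approach}.

(ii) Let $E$ be a convex disk with limit $D$; the concave case is the same with all inclusions and signs reversed. Then $D$ lies in the interior of $E$. If we had $\lambda>0$, then $D_{-\epsilon\phi}$ would be a concave disk inside $E$ for small $\epsilon$. Its flow expands, and would keep the flow of $E$ away from $D$. Hence $\lambda\le0$.

Choose times $t_n\to\infty$ along which the flow of $E$ converges smoothly to $D$. Let $\mu_n$ be the maximum of $k$ at time $t_n$, and set $w_n(\cdot,t):=k(\cdot,t_n+t)/\mu_n$. These are positive solutions of the linear parabolic equations given by \eqref{eq:kt}, whose coefficients converge to those of $w_t=Lw$. They are bounded on compact time intervals, by the maximum principle for $t\ge0$ and by Harnack's inequality for $t<0$. So a subsequence converges smoothly to a nonzero solution $w\ge0$ of $w_t=Lw$, defined for all $t\in\R$. If $\psi$ is an eigenfunction of $L$ with eigenvalue $\lambda'<\lambda$, then $|\psi|\le C\phi$, and so
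$$
e^{\lambda't}\left|\int w(\cdot,0)\,\psi\right|=\left|\int w(\cdot,t)\,\psi\right|\le C\int w(\cdot,t)\,\phi=Ce^{\lambda t}\int w(\cdot,0)\,\phi .
$$
Letting $t\to-\infty$ shows that $w(\cdot,0)$ is orthogonal to $\psi$. Thus $w(\cdot,0)$ is a positive multiple of $\phi$. By Lemma \ref{lem:approach} the flow of $E$ enters $c(D)$. As this flow is a path in $\T$, we conclude that $E\in c(D)$.
\end{proof}

If one hemisphere is properly contained in another, then their boundaries are disjoint, because tangent geodesics coincide. Our last lemma gives compactness for such nested families.

\begin{lem}\label{lem:nested}
Every strictly increasing or strictly decreasing sequence of hemispheres has a subsequence which converges smoothly to a hemisphere.
\end{lem}
\begin{proof}
By Note \ref{note:limit} it is enough to bound the lengths of the boundaries $\gamma_n$. The area of the annulus $\Omega$ between $\gamma_m$ and $\gamma_n$ tends to zero as $m,n\to\infty$. Fix a small $\delta>0$. The geodesics which form $\partial\Omega$ cross neither themselves nor each other. So any arc of $\partial\Omega$ which passes within distance $\delta$ of a point $p\in\gamma_m$ is nearly parallel to $\gamma_m$ there, with an error which tends to zero with $\delta$, uniformly in $p$, $m$ and $n$.

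Consider the geodesic ray which leaves $p$ in the direction of the normal $\nu(p)$ pointing into $\Omega$. Suppose that its initial segment of length $\delta$ does not return to $\partial\Omega$. Then the ball of radius $\delta/4$ about the midpoint of that segment lies in $\Omega$, since an arc of $\partial\Omega$ entering this ball would cross the segment. This is impossible when $m$ and $n$ are large. So the ray first returns to $\partial\Omega$ at a distance $u(p)\le\delta$, and it does so nearly orthogonally. Hence $u$ is smooth and $\C^1$-small. The map $(p,t)\mapsto\exp_p(t\,u(p)\nu(p))$ from $\gamma_m\times[0,1]$ to $\Omega$ is a local diffeomorphism of compact manifolds with boundary, and is therefore onto. So $\gamma_n$ is covered by the graph of $u$, and is at most twice as long as $\gamma_m$.
\end{proof}

The final step is an ordering argument of the kind used for monotone dynamical systems by Matano \cite{matano} and by Dancer and Hess \cite{dancer}.

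\begin{proof}[Proof of Proposition \ref{prop:sweep}]
Let $\T_0$ be the set of disks which can be shrunk to a point along a path in $\T$. It is a union of components of $\T$. If some concave disk in $\T_0$ has the limit $M$, then its shrinking path together with its flow is the required sweepout. Suppose, towards a contradiction, that there is no such disk.

Let $\mathcal H$ consist of all hemispheres together with $\emptyset$ and $M$, ordered by inclusion. Call a hemisphere $D$ \emph{good} if $c(D)\subset\T_0$, and \emph{bad} otherwise. Declare $\emptyset$ to be good and $M$ to be bad. By Lemma \ref{lem:neighbors}(ii) and our supposition,
\begin{equation}\label{eq:good}
\text{a convex or concave disk lies in $\T_0$ if and only if its limit is good.}
\end{equation}

Area is strictly monotone on $\mathcal H$. So a chain without a largest element has a cofinal increasing sequence, and similarly for chains without a smallest element. By Lemma \ref{lem:nested} and \eqref{eq:c}, we may thus apply Zorn's lemma twice. We obtain a maximal good element $E\in\mathcal H$, and then an element $F$ which is minimal among the bad ones containing $E$. No element of $\mathcal H$ lies strictly between $E$ and $F$, since it could be neither good nor bad.

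Let $E'$ be a disk slightly larger than $E$, given by Lemma \ref{lem:neighbors}(i), or a small ball inside $F$ if $E=\emptyset$. Similarly let $F'$ be a disk slightly smaller than $F$, or the complement of a small ball if $F=M$. We may assume that $E'$ lies in the interior of $F'$. These two disks lie strictly between $E$ and $F$, so they are not hemispheres. Therefore each of them is convex or concave, $E'\in\T_0$, and $F'\notin\T_0$.

Since disjoint curves remain disjoint under the flow, every limit of a disk between $E$ and $F$ is equal to $E$ or to $F$. By \eqref{eq:good}, the limit of $E'$ is $E$ and the limit of $F'$ is $F$. Join $E'$ to $F'$ by an increasing path of disks $D^r$, $0\le r\le1$. Suppose that $E$ is a limit of $D^r$. If $E\ne\emptyset$, then at some time the flow of $D^r$ lies in the interior of $E'$, and so do the flows of all nearby disks of the path. Thus $E$ is the only limit of $D^r$ and of these nearby disks. We have already noted that the same holds if $E=\emptyset$. The analogous statement is true for $F$. Hence $[0,1]$ is the union of two disjoint nonempty open sets, which is the desired contradiction.
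\end{proof}

\section{Proof of Theorem \ref{thm:2}}

We start from the following fact. It is established in the proof of \cite[Lem. 2.5]{ghomi:vertices}, by means of the disk flow of Hass and Scott \cite{hs}.

\begin{lem}[\cite{ghomi:vertices}]\label{lem:onesided}
Every one-sided simple closed curve in a complete Riemannian surface is isotopic to a simple closed geodesic.\qed
\end{lem}

Suppose that some isotopy class of one-sided simple closed curves in a complete surface $M$ contains no curve with exactly one inflection point. We have to show that $M$ is a projective plane of constant curvature. By Lemma \ref{lem:onesided} the class contains a geodesic, say of length $\ell$. Let $U$ be the set of unit vectors tangent to simple closed geodesics of length $\ell$ in this class. By Lemma \ref{lem:perturb}(i) these geodesics are locally Zoll, so $U$ is open. By Note \ref{note:limit} it is closed. Hence every geodesic of $M$ is a one-sided simple closed curve of length $\ell$.

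In particular every normal Jacobi field satisfies $J(s+\ell)=-J(s)$, so each geodesic has a conjugate point at distance $\ell$. The universal cover $\widetilde M$ then has diameter at most $\ell$, and is therefore a sphere. Since $M$ is not orientable, it is a projective plane.

The preimage in $\widetilde M$ of a geodesic of $M$ is a simple closed geodesic $\gamma$ of length $2\ell$. Thus $\widetilde M$ is Zoll. The deck involution preserves $\gamma$ and has no fixed points. By Brouwer's theorem it cannot preserve either of the disks bounded by $\gamma$, so it exchanges them. Hence every geodesic of $\widetilde M$ bisects the area, and Proposition \ref{prop:round} completes the proof.

\begin{note}
The conclusion of the last paragraph is Green's theorem \cite{green}; see also \cite{besse,lebrun}. Proposition \ref{prop:round} shows that no isometric involution is needed for it. It is enough that the two sides of each geodesic have equal areas.
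\end{note}

\section{Proofs of Theorems \ref{thm:3} and \ref{thm:4}}\label{sec:34}

The ``if'' part of Theorem \ref{thm:3} is Proposition \ref{prop:sweep}. That proposition also gives the ``if'' part of Theorem \ref{thm:4}, with no assumption on the sign of $K$, because $\int_{D_t}K$ passes from $0$ to $4\pi$ along any sweepout.

So let $M$ be a Zoll sphere. We say that a function on a circle \emph{changes sign at most twice} if it is nonnegative on some arc, possibly empty or the whole circle, and nonpositive on the complement. This is the case for the curvature of any curve with fewer than four inflection points. Both remaining implications rest on the next lemma, in which functions on curves near $\gamma$ are identified with functions on $\gamma$ by the nearest point projection.

\begin{lem}\label{lem:sturm}
Let $\gamma$ be a geodesic of $M$, and $\psi_0$ be a smooth function on $\gamma$ with $L\psi_0>0$. Then there are $\delta>0$ and a $\C^3$-neighborhood of $\gamma$ with the following property. If $\Gamma$ is a curve in that neighborhood which is not a geodesic, and whose curvature $k$ changes sign at most twice, then
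$$
\int_\Gamma k\psi\,ds\ne0\qquad\text{whenever }\|\psi-\psi_0\|_{\C^2}\le\delta .
$$
\end{lem}
\begin{proof}
The geodesic flow is a free circle action on the unit tangent bundle. So near the orbit of $\gamma$ it has two first integrals $x_1$, $x_2$ with independent differentials. Let $W$ be the geodesic vector field, and $V$ be the generator of rotations in the fibers. The unit tangent vectors of $\Gamma$ form a closed curve in the unit tangent bundle with velocity $W+kV$. Since $Wx_i=0$, integrating $dx_i$ along this curve yields
\begin{equation}\label{eq:orth}
\int_\Gamma k\,y_i\,ds=0,\qquad\text{where } y_i:=(Vx_i)\circ\Gamma',\quad i=1,2 .
\end{equation}
Along $\gamma$, the covector $dx_i$ is invariant under the linearized flow. So it acts on the data $(J,J')$ of a Jacobi field as the Wronskian $J_iJ'-J_i'J$, for some basis $J_1$, $J_2$ of $\ker L$. The vector $V$ has the data $(0,1)$. Thus $y_i=J_i$ when $\Gamma=\gamma$, and in general $y_i$ is $\C^2$-close to $J_i$.

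We claim that every nontrivial linear combination $w$ of $\psi_0$, $J_1$, $J_2$ belongs to $\Z$. If $\psi_0$ does not occur, then $w$ has two simple zeros, as we saw in Section \ref{subsec:zoll}. Otherwise we may assume that $Lw>0$. By \eqref{eq:liouville}, $w/\rho$ is then the support function of a smooth closed convex plane curve with positive curvature. Its zeros correspond to the tangent lines which pass through the origin. So it has no zeros, one double zero, or two simple zeros, according as the origin lies inside, on, or outside that curve. This proves the claim.

Since $\Z$ is open, the claim also holds for $\psi$, $y_1$, $y_2$ when $\delta$ and the neighborhood of $\gamma$ are small. If $k$ takes both signs, choose a nontrivial combination $w$ of these three functions which vanishes at the ends of the two arcs where $k\ge0$ and $k\le 0$. Otherwise choose one with a double zero. In either case $kw$ has constant sign and does not vanish identically. So $\int_\Gamma kw\,ds\ne0$, and \eqref{eq:orth} completes the proof.
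\end{proof}

\subsection{Sweepouts}
Let $\partial D_r$, $0<r<1$, be a sweepout of $M$. The sets of parameters for which $D_r$ has the limit $\emptyset$, or $M$, are open, disjoint and nonempty. So the flow $\Gamma_t$ of some curve $\Gamma_0=\partial D_r$ exists for all time. Suppose that $\Gamma_0$ has fewer than four inflection points. By Lemma \ref{lem:flow}, no $\Gamma_t$ is a geodesic, and its curvature changes sign at most twice.

Let $\lambda_t$ be the largest eigenvalue of $\partial_s^2+K+k^2$ on $\Gamma_t$, and $\phi_t>0$ be its normalized eigenfunction. Set
$$
I(t):=\int_{\Gamma_t}k\,\phi_t\,ds .
$$
Since $k\to0$, we have $I(t)\to0$. The length element evolves by $\partial_t\,ds=-k^2ds$. So \eqref{eq:kt} and integration by parts give
$$
I'(t)=\lambda_tI(t)+\int_{\Gamma_t}k\,\chi_t\,ds,\qquad\text{where }\chi_t:=\partial_t\phi_t-k^2\phi_t .
$$

Take any sequence of times tending to infinity along which $\Gamma_t$ converges to a geodesic $\gamma$. Then $\lambda_t\to\lambda>0$ and $\phi_t\to\phi$. Also $\chi_t\to0$ in $\C^2$, because $\lambda$ is a simple eigenvalue and the velocity of the flow tends to zero with all derivatives. Apply Lemma \ref{lem:sturm} with $\psi_0=\phi$. Far along the sequence, $\int k(\phi_t+\chi)\,ds\neq0$ for all $\chi$ with $\|\chi\|_{\C^2}\le\delta/2$. Hence $I(t)\ne0$, and
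$$
\left|\int_{\Gamma_t}k\,\chi_t\,ds\right|\le\frac2\delta\,\|\chi_t\|_{\C^2}\,|I(t)| .
$$
It follows that $I'/I\to\lambda>0$ along the sequence. Every sequence of times tending to infinity has a subsequence of this kind. Therefore $|I|$ is positive and increasing for all large $t$. This contradicts $I(t)\to0$, and proves Theorem \ref{thm:3}.

\subsection{Curves which bisect the total curvature}
By the Gauss--Bonnet theorem, a simple closed curve bisects the total curvature if and only if $\int k\,ds=0$. When $K>0$ this condition is preserved by the flow with velocity $(k/K)\nu$, which was studied by Gage; see also \cite{oaks} for its long time existence.

\begin{lem}[\cite{gage}]\label{lem:gage}
Let $\Gamma_0$ be a simple closed curve which bisects the total curvature of a positively curved sphere. Then its evolution $\Gamma_t$ with velocity $(k/K)\nu$ exists for all time, remains simple, and continues to bisect the total curvature. Along some sequence of times it converges smoothly to a simple closed geodesic.\qed
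\end{lem}

Now let $M$ be a Zoll sphere with $K>0$, and suppose that $\Gamma_0$ bisects the total curvature and has fewer than four inflection points. Along the flow of Lemma \ref{lem:gage},
$$
k_t=(k/K)_{ss}+(K+k^2)\,k/K .
$$
We may regard this as a linear parabolic equation for $k$ with smooth coefficients. So, by \cite{angenent:zero}, the curvature of each $\Gamma_t$ changes sign at most twice and does not vanish identically. Along the limiting geodesic we have $L1=K>0$. Thus Lemma \ref{lem:sturm} applies with $\psi=\psi_0=1$, and shows that $\int_{\Gamma_t}k\,ds\ne0$ for some $t$. This contradiction completes the proof of Theorem \ref{thm:4}.

\end{document}
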